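\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\Sn}{S^{\nn}}
\newcommand{\Sch}{\mathfrak{S}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\Span}{span}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The equivariant quantum Giambelli formula]{A short proof of the equivariant quantum Giambelli formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

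\begin{abstract}
We give a short proof of the theorem of Anderson--Chen and Lam--Shimozono that equivariant quantum Schubert polynomials represent the Schubert classes of every partial flag variety. Divided differences reduce the theorem to two identities among Chern classes, and we deduce both from the bound on the span of a rational curve. The presentation of the equivariant quantum cohomology ring follows as well.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

The cohomology of a flag variety has a basis of Schubert classes, and as a ring it is generated by Chern classes. A Giambelli formula writes the former in terms of the latter. In quantum cohomology, such formulas were found by Bertram for Grassmannians \cite{bertram}, by Fomin, Gelfand, and Postnikov for complete flags \cite{fgp}, and by Ciocan-Fontanine for partial flags \cite{cf}. Anderson and Chen \cite{ac} and Lam and Shimozono \cite{ls} extended them to equivariant quantum cohomology. The polynomials that appear are specializations of Fulton's universal Schubert polynomials \cite{fulton}; for complete flags, they are those of Kirillov and Maeno \cite{kima}. In this article we derive the equivariant formula directly from the definition of the quantum product.

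Fix $\nn=(0=n_0<n_1<\cdots<n_m<n_{m+1}=n)$, and put $b_j=n_j-n_{j-1}$. Let $X=Fl(\nn)$ be the variety of flags
\[
 \CC^n=V_0\supset V_1\supset\cdots\supset V_{m+1}=0,\qquad \dim V_j=n-n_j,
\]
with the action of the diagonal torus $T\subset GL_n$. Its Schubert classes $\sigma_w$ are indexed by the set $\Sn$ of permutations in $S_n$ whose descents lie in $\{n_1,\ldots,n_m\}$. The \emph{equivariant quantum Schubert polynomial} $\Sch^q_w$ is obtained from the universal double Schubert polynomial $\Sch_w(g,h)$, recalled in \S\ref{s:univ}, by substituting
\begin{equation}\label{e:spec}
\begin{gathered}
 g_i[0]\mapsto x_i,\qquad h_i[0]\mapsto t_i \qquad (1\le i\le n),\\
 g_{n_{j-1}+1}[n_{j+1}-n_{j-1}-1]\mapsto(-1)^{b_{j+1}+1}q_j\qquad(1\le j\le m),
\end{gathered}
\end{equation}
and setting the remaining variables to zero. (The sign is the one used in \cite{ls} and in the proof in \cite{ac}; see Remark~\ref{r:sign} on a misprint in the latter.) Let $\sigma_k^j$ be the $k$th elementary symmetric polynomial in $x_{n_{j-1}+1},\ldots,x_{n_j}$.

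\begin{theorem}[\cite{ac,ls}]\label{t:main}
Let $w\in\Sn$. Then $\Sch^q_w$ is a polynomial in the $\sigma_k^j$, $q_j$, and $t_i$, and with $\sigma_k^j$ interpreted as $c_k^T(V_{j-1}/V_j)$,
\[
 \sigma_w=\Sch^q_w(\sigma,t)\quad\text{in } QH_T^*X.
\]
\end{theorem}

For example, if $n=4$ and $(n_1,n_2)=(1,3)$, then
\begin{align*}
 \Sch^q_{2341}&=(x_1-t_1)(x_2-t_1)(x_3-t_1)-q_1,\\
 \Sch^q_{4231}&=\Sch^q_{2341}\cdot(x_1-t_2)(x_1-t_3).
\end{align*}
The second of these represents the class of a point.

Anderson and Chen prove the theorem on hyperquot schemes, using a description of their boundary, an equivariant moving lemma, and Fulton's degeneracy locus formula. Lam and Shimozono show that the polynomials obey the equivariant quantum Chevalley rule. They then apply Mihalcea's theorem that this rule holds in $QH_T^*X$ and determines it \cite{mihalcea}, together with the known presentation of the ring.

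Our proof rests on two identities. One is a quantum version of the Whitney formula (Proposition~\ref{p:whitney}). The other says that a standard factorization of the point class into top Chern classes acquires no quantum corrections (Proposition~\ref{p:point}). To prove them, we restrict the coefficient of $q^\dd$ in a product to the $T$-fixed points. Along a rational curve of degree $\dd$, the spaces $V_j$ span at most $d_j$ extra dimensions, and this forces many of the restrictions to vanish. Comparing degrees then removes every correction but one, which counts a single line in a Grassmannian. Divided differences in the $t$ variables carry the formula from the point class to all other Schubert classes. We assume only classical equivariant cohomology and the foundational properties of Gromov--Witten invariants listed in \S\ref{s:back}. No quantum Chevalley, Pieri, or Giambelli formula is used, equivariant or otherwise, and the presentation of the ring is a corollary.

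Several of the ingredients come from earlier work. The reduction to the point class is due to Mihalcea, Naruse, and Su \cite{mns}. Amini, Huq-Kuruvilla, Mihalcea, Orr, and Xu use it in quantum $K$-theory, along with analogues of both identities \cite{ahmox}; they obtain their point formula from a theorem of Maeno, Naito, and Sagaki on complete flags \cite{mans}, by way of Kato's pushforward homomorphism. The Whitney relation underlies the presentations in \cite{as,kim}, and Chen and Kalashnikov have recently derived an extension of it from the abelian/nonabelian correspondence \cite{ck}. Non-equivariant forms of both identities are in \cite{cf}. The span of a curve was introduced by Buch, who used it to exclude quantum corrections on Grassmannians \cite{buch-gr}, and then to reprove the results of \cite{cf} through the quantum Pieri formula \cite{buch-fl}. The use of curves joining fixed points to constrain quantum products goes back to Fulton and Woodward \cite{fw}. What is new here, to our knowledge, is the direct proof of the two identities.

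\section{Background and notation}\label{s:back}

\subsection{Flag varieties and permutations}\label{ss:flags}

On $X$ we have the bundles $Q_j=\CC^n/V_j$ of rank $n_j$ and $K_j=V_{j-1}/V_j$ of rank $b_j$. Let $e_1,\ldots,e_n$ be the standard basis of $\CC^n$. The $T$-fixed points of $X$ are the flags $p(w)$, for $w\in\Sn$, given by $V_j(w)=\Span\{e_{w(a)}\mid a>n_j\}$. We record such a flag by the function $\lambda_w\colon\{1,\ldots,n\}\to\{0,\ldots,m\}$ for which
\[
 e_i\in V_j(w)\iff j\le\lambda_w(i).
\]
It takes the value $j$ exactly $b_{j+1}$ times. The length $\ell(w)$ counts the pairs $i<i'$ with $\lambda_w(i)>\lambda_w(i')$, and $\dim X=\sum_j n_jb_{j+1}$ counts those with $\lambda_w(i)\neq\lambda_w(i')$. Thus
\begin{equation}\label{e:colength}
 \dim X-\ell(w)=\#\{i<i'\mid\lambda_w(i)<\lambda_w(i')\}.
\end{equation}

Let $w^\circ$ be the longest element of $\Sn$, and write $\lambda^\circ=\lambda_{w^\circ}$. This function is weakly decreasing: $\lambda^\circ(i)=j$ when $n_j\le n-i<n_{j+1}$. For any other $w\in\Sn$ there is an $i$ with $\lambda_w(i)<\lambda_w(i+1)$. Writing $s_i=(i,i+1)$, we then have $s_iw\in\Sn$ and $\ell(s_iw)=\ell(w)+1$.

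\subsection{Equivariant cohomology}\label{ss:eqcoh}

A reference for this subsection is \cite{af}. Let $\Lambda=H_T^*(\pt)=\ZZ[t_1,\ldots,t_n]$, where $t_i$ is the weight of $e_i$. We say that a class $\gamma\in H_T^{2k}X$ has degree $k$, and write $\gamma|_w\in\Lambda$ for its restriction to $p(w)$. A class is determined by its restrictions: over the fraction field of $\Lambda$, the localization theorem gives
\begin{equation}\label{e:loc}
 \gamma=\sum_{w\in\Sn}\frac{\gamma|_w}{\epsilon_w}\,[p(w)],
 \qquad\text{where}\quad
 \epsilon_w=\prod_{\lambda_w(i')<\lambda_w(i)}(t_{i'}-t_i).
\end{equation}

Let $B$ be the group of upper-triangular matrices. The Schubert variety $\Omega_w=\overline{B\cdot p(w)}$ has codimension $\ell(w)$, and the classes $\sigma_w=[\Omega_w]$ form a $\Lambda$-basis of $H_T^*X$. In particular, $\sigma_{w^\circ}=[p(w^\circ)]$. One has $\sigma_w|_w\ne0$, while $\sigma_v|_w=0$ if $v\ne w$ and $\ell(v)\ge\ell(w)$.

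\begin{lemma}\label{l:vanish}
If $\gamma\in H_T^*X$ is a nonzero class of degree $k$, then $\gamma|_w\ne0$ for some $w$ with $\ell(w)\le k$.
\end{lemma}

\begin{proof}
Write $\gamma=\sum a_v\sigma_v$, and take $w$ of minimal length with $a_w\ne0$. Then $\ell(w)\le k$ and $\gamma|_w=a_w\,\sigma_w|_w\ne0$.
\end{proof}

Permutation matrices act on $X$ and normalize $T$, so $S_n$ acts on the ring $H_T^*X$. This action permutes the $t_i$ and fixes the Chern classes of $GL_n$-equivariant bundles, such as $K_j$. If $w\in\Sn$ and $\ell(s_iw)<\ell(w)$, then $s_iw\in\Sn$ and
\begin{equation}\label{e:left}
 s_i\sigma_w-\sigma_w=(t_i-t_{i+1})\,\sigma_{s_iw}.
\end{equation}
To recall why, let $P=B\cup Bs_iB$. On $P/B\cong\PP^1$ one has $[s_iB]-[B]=t_i-t_{i+1}$. Pulling this back to $P\times^B\Omega_w$ and pushing forward by the birational map $P\times^B\Omega_w\to\Omega_{s_iw}$ gives \eqref{e:left}.

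\subsection{Equivariant quantum cohomology}\label{ss:qh}

A map $f$ from a curve to $X$ has degree $\dd=(d_1,\ldots,d_m)$ if $\deg f^*Q_j=d_j$ for each $j$. We set $d_0=0$ and $q^\dd=\prod q_j^{d_j}$, with
\[
 \deg q_j=n_{j+1}-n_{j-1}=b_j+b_{j+1}.
\]
The Gromov--Witten invariant $\langle\alpha,\beta,\gamma\rangle_\dd\in\Lambda$ is the equivariant integral of $\ev_1^*\alpha\cdot\ev_2^*\beta\cdot\ev_3^*\gamma$ over the space of stable maps $\Mbar_{0,3}(X,\dd)$. Non-equivariantly, the invariants of Schubert classes whose codimensions add up to the dimension of this space count rational curves meeting general translates of the Schubert varieties \cite[\S7]{fp}. We need this fact only for lines in a Grassmannian.

For an element $\gamma$ of $QH_T^*X=H_T^*X\otimes\ZZ[q]$, let $\gamma_\dd\in H_T^*X$ be the coefficient of $q^\dd$. The quantum product is defined by
\[
 \int_X(\alpha\circ\beta)_\dd\cdot\gamma=\langle\alpha,\beta,\gamma\rangle_\dd
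 \qquad(\alpha,\beta,\gamma\in H_T^*X).
\]
It makes $QH_T^*X$ a graded, commutative, associative $\Lambda[q]$-algebra with unit $1$, and $(\alpha\circ\beta)_0$ is the cup product \cite{kim}.

The group $GL_n$ acts on $\Mbar_{0,3}(X,\dd)$ compatibly with the evaluation maps, so $\langle s\alpha,s\beta,s\gamma\rangle_\dd=s\langle\alpha,\beta,\gamma\rangle_\dd$ for $s\in S_n$. Hence $S_n$ acts on $QH_T^*X$ by ring automorphisms fixing each $q_j$, as observed in \cite[\S8]{mns}.

\section{Universal Schubert polynomials}\label{s:univ}

Since \eqref{e:spec} sets $h_i[r]=0$ for $r>0$, we need only the following case of Fulton's definition \cite{fulton}. Expand the double Schubert polynomial $\Sch_w(x,t)$ as a $\Lambda$-linear combination of products $\prod_{l=1}^{n-1}e_{k_l}(x_1,\ldots,x_l)$ of elementary symmetric polynomials, and replace each factor $e_k(x_1,\ldots,x_l)$ by $c_k(l)$. Here the $c_k(l)\in\ZZ[g]$ are defined through $C_l(u)=\sum_kc_k(l)(-u)^{l-k}$ by
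\begin{equation}\label{e:C}
 C_0=1,\qquad C_l=(g_l[0]-u)\,C_{l-1}+\sum_{r=1}^{l-1}g_{l-r}[r]\,C_{l-r-1}.
\end{equation}
From now on the $g$ variables are specialized by \eqref{e:spec}.

Let $s_i$ act on polynomials by exchanging $t_i$ and $t_{i+1}$, and let $\partial_i=(t_i-t_{i+1})^{-1}(1-s_i)$. The replacement above commutes with $\partial_i$. If $w_0$ is the longest element of $S_n$, the usual recursion for double Schubert polynomials therefore becomes
\begin{equation}\label{e:rec}
 \Sch^q_{w_0}=\prod_{i=1}^nC_{n-i}(t_i),\qquad
 \Sch^q_{s_iw}=-\partial_i\Sch^q_w\quad\text{if }\ell(s_iw)<\ell(w).
\end{equation}
The reader may take \eqref{e:C} and \eqref{e:rec} as the definition of $\Sch^q_w$.

Put $P^q_j(u)=C_{n_j}(u)$ and
\[
 A_j(u)=\prod_{a=n_{j-1}+1}^{n_j}(x_a-u)=\sum_k\sigma_k^j\,(-u)^{b_j-k}.
\]
The sum in \eqref{e:C} vanishes unless $l=n_{j+1}$ with $1\le j\le m$, when it has a single term. Consequently $P_0^q=1$, $P_1^q=A_1$, and
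\begin{equation}\label{e:three}
 P^q_{j+1}=P^q_j\,A_{j+1}-(-1)^{b_{j+1}}q_j\,P^q_{j-1}\qquad(1\le j\le m).
\end{equation}
The following known formula serves as a definition in \cite{ls}. We include a proof.

\begin{lemma}\label{l:top}
We have $\Sch^q_{w^\circ}=\prod_{i=1}^nP^q_{\lambda^\circ(i)}(t_i)$.
\end{lemma}

\begin{proof}
Call the product $F$. For $n_j\le l<n_{j+1}$, equation \eqref{e:C} gives $C_l=P_j^q\cdot\prod_{a=n_j+1}^l(x_a-u)$. So $\Sch^q_{w_0}=FG$, where
\[
 G=\prod_{i=1}^n\ \prod_{a=n_{\lambda^\circ(i)}+1}^{n-i}(x_a-t_i).
\]
Let $z\in S_n$ reverse each of the intervals $\{i\mid\lambda^\circ(i)=j\}$, and let $\partial_z$ be the composite of the $\partial_i$ along a reduced word for $z$. Then $w^\circ=zw_0$, and $F$ is symmetric in the $t$ variables of each interval, so $\Sch^q_{w^\circ}=(-1)^{\ell(z)}F\,\partial_zG$. The polynomial $G$ has degree $\ell(z)$ in $t$. Its part of that degree is $(-1)^{\ell(z)}$ times the monomial with exponents $b_{j+1}-1,\ldots,1,0$ on the $j$th interval. The operator $\partial_z$ sends this monomial to $1$ and kills the terms of lower degree.
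\end{proof}

\section{Spans of curves}\label{s:span}

Call a set of flags $Z\subseteq X$ \emph{$\dd$-small} if
\[
 \dim\sum_{V_\bullet\in Z}V_j\ \le\ n-n_j+d_j\qquad\text{for }1\le j\le m.
\]
If a $\dd'$-small set and a $\dd''$-small set share a flag, then their union is $(\dd'+\dd'')$-small, because the two spans share a subspace of dimension $n-n_j$.

\begin{lemma}[{cf.\ \cite[Lemma~1]{buch-gr}}]\label{l:span}
The image of a genus-zero stable map $f$ of degree $\dd$ is $\dd$-small.
\end{lemma}

\begin{proof}
The domain is connected, so by the remark on unions we may assume it is $\PP^1$. The subbundle $f^*V_j\subset\OO^{\oplus n}$ is a sum of $n-n_j$ line bundles $\OO(-a_i)$, with $a_i\ge0$ and $\sum a_i=d_j$. An inclusion $\OO(-a)\subset\OO^{\oplus n}$ is given by a vector-valued binary form of degree $a$, and its fibers lie in the span of the $a+1$ coefficients.
\end{proof}

The next lemma carries this bound over to quantum products.

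\begin{lemma}\label{l:support}
Let $\alpha_1,\ldots,\alpha_r\in H_T^*X$, and suppose $(\alpha_1\circ\cdots\circ\alpha_r)_\dd|_w\ne0$. Then there are $v_1,\ldots,v_r\in\Sn$ such that $\alpha_i|_{v_i}\ne0$ for all $i$ and the set $\{p(w),p(v_1),\ldots,p(v_r)\}$ is $\dd$-small.
\end{lemma}

\begin{proof}
For $r=1$, take $v_1=w$. For $r>1$, let $\beta=\alpha_1\circ\cdots\circ\alpha_{r-1}$. By the definition of the product and \eqref{e:loc},
\[
 (\beta\circ\alpha_r)_\dd|_w=\sum_{\dd'+\dd''=\dd}\ \sum_{v,v_r}
 \frac{\beta_{\dd'}|_v\;\alpha_r|_{v_r}}{\epsilon_v\,\epsilon_{v_r}}\,
 \big\langle[p(v)],[p(v_r)],[p(w)]\big\rangle_{\dd''}.
\]
Choose a nonzero term. Its integrand is supported on the stable maps of degree $\dd''$ passing through $p(v)$, $p(v_r)$, and $p(w)$, so such a map exists. By Lemma~\ref{l:span}, these three points form a $\dd''$-small set. Since $\beta_{\dd'}|_v\ne0$, induction supplies a suitable $\dd'$-small set $\{p(v),p(v_1),\ldots,p(v_{r-1})\}$. The two sets share $p(v)$, so their union is $\dd$-small.
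\end{proof}

We also need an estimate for lengths. For complete flags, it amounts to the fact that a permutation $v\ne\mathrm{id}$ has fewer than $\sum_i|v(i)-i|$ inversions, which is part of an inequality of Diaconis and Graham \cite{dg}.

\begin{lemma}\label{l:length}
If $\dd\ne0$ and $\{p(w),p(w^\circ)\}$ is $\dd$-small, then
\[
 \dim X-\ell(w)<\deg q^\dd.
\]
\end{lemma}

\begin{proof}
This is clear for $w=w^\circ$, so assume $w\ne w^\circ$, and write $\lambda=\lambda_w$. Since $\dim(V_j(w)+V_j(w^\circ))\le n-n_j+d_j$, each of the sets
\[
 D_j=\{i\mid\lambda(i)<j\le\lambda^\circ(i)\},\qquad
 U_j=\{i\mid\lambda^\circ(i)<j\le\lambda(i)\}
\]
has at most $d_j$ elements. Hence at most $\sum_jd_j(b_{j+1}+b_j)=\deg q^\dd$ ordered pairs $(i,i')$ satisfy, for some $1\le j\le m$, one of the conditions
\[
 \text{(a)}\ \ i\in D_j\text{ and }\lambda^\circ(i')=j;\qquad
 \text{(b)}\ \ i'\in U_j\text{ and }\lambda(i)=j-1.
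\]
Consider a pair counted in \eqref{e:colength}, so $i<i'$ and $\lambda(i)<\lambda(i')$. If $\lambda(i)<\lambda^\circ(i')$, it satisfies (a) with $j=\lambda^\circ(i')$, because $\lambda^\circ(i')\le\lambda^\circ(i)$. Otherwise it satisfies (b) with $j=\lambda(i)+1$. Finally, $\lambda$ and $\lambda^\circ$ are different functions with the same sum, so $\lambda(i)<\lambda^\circ(i)$ for some $i$. The pair $(i,i)$ satisfies (a) and is not counted in \eqref{e:colength}, so the inequality is strict.
\end{proof}

\section{Proofs of the main results}\label{s:proofs}

We regard $A_j(u)$ as an element of $H_T^*X[u]$ by putting $\sigma_k^j=c_k^T(K_j)$, and we define
\[
 P_j(u)=\sum_kc_k^T(Q_j)\,(-u)^{n_j-k}.
\]
Giving $u$ degree $1$, this is homogeneous of degree $n_j$. Its restrictions are
\begin{equation}\label{e:restrict}
 P_j(u)|_w=\prod_{i:\ e_i\notin V_j(w)}(t_i-u).
\end{equation}
In particular, $P_j(t_i)|_w\ne0$ if and only if $e_i\in V_j(w)$.

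\begin{proposition}\label{p:whitney}
For $1\le j\le m$, we have
\[
 P_j(u)\circ A_{j+1}(u)=P_{j+1}(u)+(-1)^{b_{j+1}}q_j\,P_{j-1}(u).
\]
\end{proposition}

\begin{proof}
Let $R_\dd(u)$ be the coefficient of $q^\dd$ on the left. The classical Whitney formula gives $R_0=P_{j+1}$, so let $\dd\ne0$.

If $d_j=0$, then $V_j$ is constant along every curve of degree $\dd$, and so $\ev_1^*P_j=\ev_3^*P_j$. The definition of the product gives $R_\dd=P_j\cdot(1\circ A_{j+1})_\dd=0$.

Suppose $d_j>0$, and let $a<j$ be the largest index with $d_a=0$. Then
\[
 \deg q^\dd\ \ge\ \deg(q_{a+1}\cdots q_j)=(n_{j+1}-n_a)+(n_j-n_{a+1}).
\]
Thus $R_\dd(u)$ is homogeneous of degree $n_{j+1}-\deg q^\dd\le n_a$, with equality only if $a=j-1$ and $q^\dd=q_j$. On the other hand, if $R_\dd(t_i)|_w\ne0$, then Lemma~\ref{l:support} gives a $v$ such that
\[
 e_i\in V_j(v)\subset V_a(v)=V_a(w),
\]
where the equality holds because $d_a=0$. By \eqref{e:restrict}, it follows that $R_\dd(u)|_w$ is divisible by $P_a(u)|_w$, which has degree $n_a$. This holds for every $w$, so $R_\dd=0$ unless $q^\dd=q_j$. In that case each $R_\dd(u)|_w$ is an integer multiple of $P_{j-1}(u)|_w$. Comparing leading coefficients gives $R_\dd=\kappa P_{j-1}$, where $\kappa\in H_T^0X=\ZZ$ is the coefficient of $(-u)^{n_{j-1}}$ in $R_\dd$.

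It remains to compute this integer, which can be done non-equivariantly:
\[
 \kappa=\sum_{r+s=b_j+b_{j+1}}\big\langle c_r(Q_j),\,c_s(K_{j+1}),\,[\pt]\big\rangle_\dd.
\]
Only $V_j$ moves along a curve of this degree. The curves through a given flag are therefore lines in the Grassmannian $Y$ of subspaces $S=V_j/V_{j+1}$ of the fixed space $W=V_{j-1}/V_{j+1}$, and the invariants can be computed on $Y$. There $c(Q_j)=c(W/S)$ and $K_{j+1}=S$, so only the term $(r,s)=(b_j,b_{j+1})$ survives. The classes $c_{b_j}(W/S)$ and $(-1)^{b_{j+1}}c_{b_{j+1}}(S)$ are those of the Schubert varieties $\{S\ni y\}$ and $\{S\subseteq H\}$, for a general vector $y$ and hyperplane $H$ in $W$. Exactly one line through a general point $S_0$ meets both, namely
\[
 \{S\mid S_0\cap H\subset S\subset S_0+\CC y\},
\]
and it meets each in one point. Hence $\kappa=(-1)^{b_{j+1}}$.
\end{proof}

\begin{proposition}\label{p:point}
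We have $\sigma_{w^\circ}=P_{\lambda^\circ(1)}(t_1)\circ\cdots\circ P_{\lambda^\circ(n)}(t_n)$.
\end{proposition}

\begin{proof}
Call the product $\gamma$; it has degree $\sum_jn_jb_{j+1}=\dim X$. Suppose $\gamma_\dd|_w\ne0$. By Lemma~\ref{l:support} and \eqref{e:restrict}, there is a $\dd$-small set $\{p(w),p(v_1),\ldots,p(v_n)\}$ with $e_i\in V_{\lambda^\circ(i)}(v_i)$ for all $i$. Each basis vector $e_i$ of $V_j(w^\circ)$ has $j\le\lambda^\circ(i)$, and so lies in $V_j(v_i)$. Therefore $\{p(w),p(w^\circ)\}$ is $\dd$-small.

If $\dd\ne0$, Lemma~\ref{l:length} now gives $\ell(w)>\dim X-\deg q^\dd$, which is the degree of $\gamma_\dd$. Since this holds whenever $\gamma_\dd|_w\ne0$, Lemma~\ref{l:vanish} shows that $\gamma_\dd=0$. If $\dd=0$, smallness means that $w=w^\circ$, and $\gamma_0|_{w^\circ}=\epsilon_{w^\circ}$ by \eqref{e:restrict}. So $\gamma_0=[p(w^\circ)]$ by \eqref{e:loc}.
\end{proof}

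\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $\varphi\colon\Lambda[q][\sigma]\to QH_T^*X$ be the homomorphism of $\Lambda[q]$-algebras sending the variable $\sigma_k^j$ to $c_k^T(K_j)$. It commutes with the action of $S_n$, which on both rings is by automorphisms permuting the $t_i$ and fixing the other generators $q_j$ and $\sigma_k^j$.

By \eqref{e:three} and Proposition~\ref{p:whitney}, the sequences $\varphi(P_j^q)$ and $P_j$ satisfy the same recursion. Both begin with $1$ and $A_1$, so they are equal. Lemma~\ref{l:top} and Proposition~\ref{p:point} then prove the theorem for $w^\circ$.

We continue by descending induction on length. Given $w\ne w^\circ$, choose $v=s_iw\in\Sn$ with $\ell(v)=\ell(w)+1$, as in \S\ref{ss:flags}. The operator $\partial_i$ preserves $\Lambda[q][\sigma]$, so this ring contains $\Sch^q_w=-\partial_i\Sch^q_v$. By \eqref{e:left},
\[
 (t_i-t_{i+1})\,\varphi(\Sch^q_w)=\varphi(s_i\Sch^q_v-\Sch^q_v)=s_i\sigma_v-\sigma_v=(t_i-t_{i+1})\,\sigma_w.
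\]
Since $QH_T^*X$ is free over $\Lambda$, we conclude that $\varphi(\Sch^q_w)=\sigma_w$.
\end{proof}

\section{Further properties}\label{s:further}

Setting $t=0$ in Theorem~\ref{t:main} recovers the quantum Giambelli formulas of \cite{bertram,fgp,cf}. We also obtain the presentation of \cite{as,kim}.

\begin{corollary}\label{c:presentation}
The map $\varphi$ induces an isomorphism $\Lambda[q][\sigma]/I\cong QH_T^*X$, where the ideal $I$ is generated by the coefficients of the powers of $u$ in $P^q_{m+1}(u)-\prod_{i=1}^n(t_i-u)$.
\end{corollary}

\begin{proof}
The map is surjective by the theorem. It kills $I$, because $\varphi(P^q_{m+1})=P_{m+1}$ and $Q_{m+1}=\CC^n$. Setting $t=q=0$ in $\Lambda[q][\sigma]/I$ gives Borel's presentation of $H^*X$. By the graded Nakayama lemma, $\Lambda[q][\sigma]/I$ is generated by $\#\Sn$ elements as a $\Lambda[q]$-module. A surjection from such a module onto a free module of rank $\#\Sn$ is an isomorphism.
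\end{proof}

\begin{remark}\label{r:sign}
In the February 2012 version of \cite{ac}, the specialization is displayed with the sign $(-1)^{b_j+1}$, whereas Lemma~7.6 and the final computation of that paper produce $(-1)^{b_{j+1}+1}$, as in \eqref{e:spec}. The two agree when $\deg q_j$ is even, and in particular for complete flags. In general only the second is correct. In the example of \S\ref{s:intro}, the first would add $2q_1$ to $\Sch^q_{2341}$, and the result would no longer represent $\sigma_{2341}$.
\end{remark}

\begin{thebibliography}{AHMOX}

\bibitem[AHMOX]{ahmox} Kamyar~Amini, Irit~Huq-Kuruvilla, Leonardo~C.~Mihalcea, Daniel~Orr, and Weihong~Xu, ``Toda-type presentations for the quantum K theory of partial flag varieties,'' {\em SIGMA} {\bf 21} (2025), 098; \texttt{arXiv:2504.07412}.

\bibitem[AC]{ac} Dave~Anderson and Linda~Chen, ``Equivariant quantum Schubert polynomials,'' {\em Adv. Math.} {\bf 254} (2014), 300--330; \texttt{arXiv:1110.5896}.

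\bibitem[AF]{af} David~Anderson and William~Fulton, {\em Equivariant Cohomology in Algebraic Geometry}, Cambridge University Press, 2023.

\bibitem[AS]{as} Alexander~Astashkevich and Vladimir~Sadov, ``Quantum cohomology of partial flag manifolds $F_{n_1\cdots n_k}$,'' {\em Comm. Math. Phys.} {\bf 170} (1995), 503--528.

\bibitem[Be]{bertram} Aaron~Bertram, ``Quantum Schubert calculus,'' {\em Adv. Math.} {\bf 128} (1997), 289--305.

\bibitem[Bu1]{buch-gr} Anders~S.~Buch, ``Quantum cohomology of Grassmannians,'' {\em Compositio Math.} {\bf 137} (2003), 227--235.

\bibitem[Bu2]{buch-fl} Anders~S.~Buch, ``Quantum cohomology of partial flag manifolds,'' {\em Trans. Amer. Math. Soc.} {\bf 357} (2005), 443--458.

\bibitem[CK]{ck} Linda~Chen and Elana~Kalashnikov, ``Quantum cohomology of quiver Schubert varieties,'' \texttt{arXiv:2612.15374}.

\bibitem[CF]{cf} Ionu\c{t}~Ciocan-Fontanine, ``On quantum cohomology rings of partial flag varieties,'' {\em Duke Math. J.} {\bf 98} (1999), 485--524.

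\bibitem[DG]{dg} Persi~Diaconis and Ronald~L.~Graham, ``Spearman's footrule as a measure of disarray,'' {\em J. Roy. Statist. Soc. Ser. B} {\bf 39} (1977), 262--268.

\bibitem[FGP]{fgp} Sergey~Fomin, Sergei~Gelfand, and Alexander~Postnikov, ``Quantum Schubert polynomials,'' {\em J. Amer. Math. Soc.} {\bf 10} (1997), 565--596.

\bibitem[Fu]{fulton} William~Fulton, ``Universal Schubert polynomials,'' {\em Duke Math. J.} {\bf 96} (1999), 575--594.

\bibitem[FP]{fp} William~Fulton and Rahul~Pandharipande, ``Notes on stable maps and quantum cohomology,'' {\em Algebraic geometry---Santa Cruz 1995}, Proc. Sympos. Pure Math. {\bf 62}, Part 2, Amer. Math. Soc., 1997, 45--96.

\bibitem[FW]{fw} William~Fulton and Chris~Woodward, ``On the quantum product of Schubert classes,'' {\em J. Algebraic Geom.} {\bf 13} (2004), 641--661.

\bibitem[Kim]{kim} Bumsig~Kim, ``On equivariant quantum cohomology,'' {\em Internat. Math. Res. Notices} {\bf 1996}, no.~17, 841--851.

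\bibitem[KiMa]{kima} Anatol~N.~Kirillov and Toshiaki~Maeno, ``Quantum double Schubert polynomials, quantum Schubert polynomials and Vafa--Intriligator formula,'' {\em Discrete Math.} {\bf 217} (2000), 191--223.

\bibitem[LaSh]{ls} Thomas~Lam and Mark~Shimozono, ``Quantum double Schubert polynomials represent Schubert classes,'' {\em Proc. Amer. Math. Soc.} {\bf 142} (2014), 835--850; \texttt{arXiv:1108.4958}.

\bibitem[MaNS]{mans} Toshiaki~Maeno, Satoshi~Naito, and Daisuke~Sagaki, ``A presentation of the torus-equivariant quantum $K$-theory ring of flag manifolds of type $A$, Part II: quantum double Grothendieck polynomials,'' {\em Forum Math. Sigma} {\bf 13} (2025).

\bibitem[Mi]{mihalcea} Leonardo~C.~Mihalcea, ``On equivariant quantum cohomology of homogeneous spaces: Chevalley formulae and algorithms,'' {\em Duke Math. J.} {\bf 140} (2007), 321--350.

\bibitem[MiNS]{mns} Leonardo~C.~Mihalcea, Hiroshi~Naruse, and Changjian~Su, ``Left Demazure--Lusztig operators on equivariant (quantum) cohomology and K-theory,'' {\em Int. Math. Res. Not.} {\bf 2022}, no.~16, 12096--12147; \texttt{arXiv:2008.12670}.

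\end{thebibliography}
\end{document}
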